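\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=3cm,right=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tI}{\mathrm{I}}
\newcommand{\tII}{\mathrm{II}}

\begin{document}

\title[Lattices without symmetries]{Counting unimodular lattices without symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that positive definite unimodular lattices with automorphism group $\{\pm1\}$ carry more than a fifth of the mass of the odd genus in every dimension $n\ge 33$, and more than $93\%$ of the mass of the even genus in every dimension $n\ge 40$ divisible by $8$. Together with known results in dimension at most $32$, this determines all dimensions in which such lattices exist. We also find the asymptotic proportion of the mass carried by lattices with a larger automorphism group.
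\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Every positive definite lattice $L$ has the isometries $\pm 1$. We call $L$ \emph{asymmetric} if it has no others:
\[
\OO(L)=\{\pm1\}.
\]
The familiar unimodular lattices are very far from being asymmetric. Nevertheless, Bannai proved that the asymmetric ones account for almost all of the Minkowski--Siegel mass as the dimension tends to infinity \cite{Ban}. This leads to the following problem:

\begin{problem}\label{prob}
Determine the dimensions in which there is an asymmetric odd unimodular lattice, and those in which there is an asymmetric even unimodular lattice.
\end{problem}

Bannai's estimates give odd lattices for $n\ge43$ and even lattices for $n\ge144$, $8\mid n$. Mimura constructed odd examples for $n=36,40$ and an even one for $n=64$ \cite{Mim}. Bacher found odd examples for $n=29,30,31,32$ and an even one for $n=32$ \cite{Bac}. There are none for $2\le n\le28$, by the classification of unimodular lattices of minimum at least $3$ in that range, completed by Bacher and Venkov \cite{BV}. To our knowledge, the following twenty cases have remained open:
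\begin{align*}
\text{odd lattices:}&\quad n=33,\,34,\,35,\,37,\,38,\,39,\,41,\,42;\\
\text{even lattices:}&\quad n=40,\,48,\,56,\,72,\,80,\,88,\,\dots,\,136.
\end{align*}
They lie well beyond the range of complete enumeration, which has recently reached dimension $29$ \cite{CT}.

In this paper we treat all dimensions above $32$ at once. We weight each isometry class $L$ by $1/|\OO(L)|$, and call the total weight of a set of classes its \emph{mass}. We show:

\begin{theorem}\label{t:main}
For every $n\ge33$, the asymmetric lattices carry more than $1/5$ of the mass of the odd unimodular lattices of dimension $n$. For every $n\ge40$ divisible by $8$, they carry more than $0.93$ of the mass of the even unimodular lattices of dimension $n$.
\end{theorem}

Combining this with \cite{Bac} and \cite{BV} solves Problem \ref{prob}:

\begin{corollary}\label{c:main}
An asymmetric odd unimodular lattice of dimension $n\ge2$ exists if and only if $n\ge29$. An asymmetric even unimodular lattice of dimension $n>0$ exists if and only if $8\mid n$ and $n\ge32$.
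\end{corollary}

For example, the even genus in dimension $40$ has mass about $4.39\cdot10^{51}$. It therefore contains more than $8\cdot10^{51}$ asymmetric lattices, and all of these are extremal. Our estimates also identify the main term in Bannai's theorem:

\begin{theorem}\label{t:asym}
As $n\to\infty$, the proportion of the mass carried by lattices with $\OO(L)\neq\{\pm1\}$ is asymptotic to
\[
\frac{(2\pi)^{n/2}}{4\,\Gamma(n/2)}\quad\text{in the odd case},\qquad
\frac{(2\pi)^{n/2}}{2\,\Gamma(n/2)}\quad\text{in the even case}.
\]
\end{theorem}

The general strategy is Bannai's. A lattice with an isometry of prime order is glued from its invariant and coinvariant lattices, and mass formulas control both pieces. Three refinements bring the argument down to dimension $33$. First, we count reflections separately, by the mean value computation behind the Conway--Thompson theorem \cite[Chapter II, \S9]{MH}. In the remaining lattices the coinvariant piece cannot have small rank. Second, we keep the exact powers of $p$ both in the masses of the pieces and in the number of gluings. Third, we show that the resulting bounds decrease with $n$, so that they have to be evaluated only at the bottom of the range. No enumeration of lattices is used in the proofs of Theorems \ref{t:main} and \ref{t:asym}.

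\subsection*{Outline}
Section \ref{s:prelim} contains the facts on gluing, mass formulas and gamma factors that we use. In Section \ref{s:pieces} we bound the masses of the possible pieces. In Section \ref{s:reduction} we count roots and reduce Theorem \ref{t:main} to three estimates. These are proved in Section \ref{s:inv} for involutions, and in Section \ref{s:odd} for isometries of odd order and of order $4$. Section \ref{s:asym} proves Theorem \ref{t:asym}.

\section{Preliminaries}\label{s:prelim}

We begin with gluing and finite orthogonal groups in Sections \ref{ss:lat} and \ref{ss:fin}. The mass formulas are stated in Section \ref{ss:mass}, and Section \ref{ss:gamma} collects some elementary estimates.

\subsection{Lattice theory}\label{ss:lat}

All lattices are integral and positive definite. The discriminant group $D(A)=A^*/A$ of a lattice $A$ is equipped with its $\bQ/\bZ$-valued bilinear form. A \emph{root} is a vector of norm $1$ or $2$. The reflection in a root is an isometry, so an asymmetric lattice of rank at least $2$ is rootless.

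Throughout, $\eps=0$ when we consider odd unimodular lattices of dimension $n$, and $\eps=1$ when we consider even ones. Either set is a single genus. We write $M$ for its mass, and $\PP$ and $\EE$ for probability and expectation when the class $L$ has weight $1/(M\,|\OO(L)|)$. We put $n_0=33$ if $\eps=0$ and $n_0=40$ if $\eps=1$.

Let $L$ be unimodular and let $g\in\OO(L)$ have prime order $p$. Put $F=L^g$ and $K=F^\perp$. The orthogonal projections of $L$ to $F\otimes\bQ$ and $K\otimes\bQ$ are $F^*$ and $K^*$, and the first projection is $\frac1p\sum_i g^i$. Hence
\begin{equation}\label{e:elem}
pF^*\subset F,\qquad (1-g)K^*=(1-g)L\subset K .
\end{equation}
Moreover, $L/(F\oplus K)$ is the graph of an anti-isometry $D(F)\to D(K)$, see \cite[\S1]{Nik}. In particular $D(F)\cong D(K)\cong(\bZ/p)^k$ for some $k$. We call $F$ and $(K,g)$ the \emph{pieces} of $(L,g)$, and write $\OO(K,g)$ for the centraliser of $g$ in $\OO(K)$.

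\begin{lemma}\label{l:glue}
Let $\mathcal C$ be a set of isomorphism classes of pairs $(F,(K,g))$. The expected number of $g\in\OO(L)$ of order $p$ whose pieces belong to $\mathcal C$ is at most
\[
\frac1M\sum_{\mathcal C}\frac{|\OO(D(F))|}{|\OO(F)|\,|\OO(K,g)|}.
\]
\end{lemma}

\begin{proof}
Sorting the elements $g$ into conjugacy classes shows that the expectation equals $M^{-1}\sum 1/|\OO(L,g)|$, summed over the relevant isomorphism classes of pairs $(L,g)$. The classes with given pieces correspond to distinct orbits of $\OO(F)\times\OO(K,g)$ on the set of anti-isometries $D(F)\to D(K)$, and the stabiliser of a point is $\OO(L,g)$. There are at most $|\OO(D(F))|$ anti-isometries, so the claim follows from the orbit-stabiliser formula.
\end{proof}

We also use Hermite's inequality $\min(A)^a\le\gamma_a^a\det A$ for a lattice of rank $a$. For $a=1,\dots,8$ the values of $\gamma_a^a$ are
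\begin{equation}\label{e:hermite}
1,\quad \tfrac43,\quad 2,\quad 4,\quad 8,\quad \tfrac{64}3,\quad 64,\quad 256,
\end{equation}
see \cite[Chapter 1]{SPLAG}.

\subsection{Finite orthogonal groups}\label{ss:fin}

\begin{lemma}\label{l:fin}
Let $D$ be a nondegenerate symmetric bilinear space of dimension $k$ over $\bF_p$. Then
\[
|\OO(D)|\le
\begin{cases}
2^{k(k-1)/2}&\text{if $p=2$ and $D$ is not alternating},\\
2^{k(k+1)/2}&\text{if $p=2$ and $D$ is alternating},\\
\frac83\,p^{k(k-1)/2}&\text{if $p$ is odd}.
\end{cases}
\]
\end{lemma}

\begin{proof}
In the first case $D$ has an orthonormal basis, and $|\OO(D)|$ is the number of such bases. The map $x\mapsto(x,x)$ is linear, so a subspace of dimension $i$ has at most $2^{i-1}$ vectors of norm $1$. Choosing the basis vectors in turn gives the bound.

In the second case $\OO(D)=\mathrm{Sp}_k(\bF_2)$. The standard order formulas for symplectic and orthogonal groups \cite{Tay} give the stated bound there, and give $2(1+p^{-1})p^{k(k-1)/2}$ for odd $p$.
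\end{proof}

\subsection{Mass formulas}\label{ss:mass}

We use the notation
\[
c_j=\frac{\Gamma(j/2)}{\pi^{j/2}},\qquad S_a=\prod_{j=1}^a c_j,\qquad b_m=\prod_{j=1}^m\frac{(j-1)!}{(2\pi)^j}.
\]

\subsubsection{Quadratic lattices}
Let $\bigoplus_q qf_q$ be an $\ell$-adic Jordan decomposition of a lattice, where $q$ runs through all integral powers of $\ell$ and $f_q$ is unimodular of rank $n_q$. For $\ell=2$, the constituent $f_q$ has \emph{type} $\tI$ if it is odd, and type $\tII$ if it is even or zero.

\begin{theorem}[{Minkowski--Siegel, in the form of \cite{CS}}]\label{t:CS}
A genus of rank $a\ge2$ has mass $2S_a\prod_\ell 2m_\ell$, where
\[
m_\ell=\tau_\ell\prod_q M_\ell(f_q)\prod_{q<q'}(q'/q)^{n_qn_{q'}/2}.
\]
Here $\tau_\ell=1$ for odd $\ell$, and $\tau_2=2^{n(\tI,\tI)-n(\tII)}$, where $n(\tI,\tI)$ is the number of adjacent pairs of constituents of type $\tI$, and $n(\tII)$ is the total rank of the constituents of type $\tII$.
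\end{theorem}

The factor $M_\ell(f_q)$ depends on the \emph{species} of $f_q$. It is $1$ for species $0$. For species $2s-1$ and $2s\pm$ with $s\ge1$, it is respectively
\[
\frac12\prod_{i=1}^{s-1}(1-\ell^{-2i})^{-1},\qquad
\frac12(1\mp\ell^{-s})^{-1}\prod_{i=1}^{s-1}(1-\ell^{-2i})^{-1}.
\]
The number in the species is $n_q$ for odd $\ell$, and is at least $n_q-2$ for $\ell=2$. For $\ell=2$, a zero constituent has species $1$ if it is adjacent to a constituent of type $\tI$, and species $0$ otherwise. We need only the following consequences.
\begin{itemize}
\item[(M1)] Always $M_\ell(f_q)\le1$. If $n_q\ge5$, then $M_\ell(f_q)\ge\frac12$.
\item[(M2)] For $\ell=2$, a zero constituent adjacent to one of type $\tI$ contributes $\frac12$. All other zero constituents contribute $1$.
\item[(M3)] The product of the $2m_\ell$ over any set of odd primes not dividing the determinant is less than $1.55$ if $a\ge3$, and less than $1.28$ if $a\ge7$.
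\end{itemize}
For (M3), put $\zeta_o(s)=(1-2^{-s})\zeta(s)$ and use $\prod_{i\ge1}\zeta_o(2i)<1.254$, $\zeta_o(2)<1.234$ and $\zeta_o(4)<1.015$.

\subsubsection{Hermitian lattices}
Let $E$ be $\bQ(i)$, or $\bQ(\zeta_p)$ for an odd prime $p$. Let $E_0$ be its maximal real subfield, $d=[E_0:\bQ]$, and let $\chi$ be the quadratic character of $E/E_0$. For even $j$, the function $L(s,\chi^j)$ is the zeta function of $E_0$. We write $J^\#$ for the Hermitian dual of a totally positive definite Hermitian $\mathcal O_E$-lattice $J$. Masses are now taken with respect to unitary groups.

\begin{theorem}[{\cite{GY,GHY} for (a), \cite{HK} for (b)}]\label{t:herm}
In the following cases, the genus of a lattice $J$ of rank $m$ has mass
\[
2^{1-dm}\,\lambda\prod_{j=1}^m|L(1-j,\chi^j)|.
\]
\begin{enumerate}
\item[(a)] Let $E=\bQ(\zeta_p)$, $\varpi=1-\zeta_p$ and $\varpi J^\#\subset J\subset J^\#$. Put $k=\dim_{\bF_p}J/\varpi J^\#$. Then $m-k=2t$ is even, and there are at most two genera with given $m$ and $k$. With $s=\lfloor k/2\rfloor$ and the Gaussian binomial coefficient $B=\binom{s+t}{t}_{p^2}$, one has
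\[
\lambda=1\ \ (k=0),\qquad \lambda=\tfrac12B\ \ (k\text{ odd}),\qquad \lambda=\tfrac12(p^s\pm1)B\ \ (k>0\text{ even}).
\]
\item[(b)] Let $E=\bQ(i)$ and $J=J^\#$. There is one genus of odd lattices and at most one of even lattices. One has $\lambda=\frac12$ if $m$ is odd, and $\lambda\le2^m$ if $m$ is even.
\end{enumerate}
\end{theorem}

The functional equation gives
\begin{equation}\label{e:FE}
2^{1-dm}\prod_{j=1}^m|L(1-j,\chi^j)|=2\,b_m^d\prod_{j=1}^m\Delta_j^{j-1/2}L(j,\chi^j).
\end{equation}
For $E=\bQ(\zeta_p)$, the conductor $\Delta_j$ is $p^d$ for odd $j$ and $p^{d-1}$ for even $j$. For $E=\bQ(i)$ it is $4$ and $1$ respectively.

\subsection{Gamma factors}\label{ss:gamma}

We have $c_1=1$, $c_2=1/\pi$ and $c_{j+2}=jc_j/2\pi$. Since $\Gamma$ is log-convex, it follows that
\begin{equation}\label{e:cj}
\sqrt{2\pi/j}\le c_j/c_{j+1}\le\sqrt{2\pi/(j-1)}\qquad(j\ge2).
\end{equation}
The recursion gives $1/c_{33}<3.075\cdot10^{-5}$, as well as the values in Table \ref{tab:S}.

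\begin{table}[ht]
\centering\small
\begin{tabular}{rr|rr|rr|rr}
$j$&$\log_{10}S_j$&$j$&$\log_{10}S_j$&$j$&$\log_{10}S_j$&$j$&$\log_{10}S_j$\\\hline
1&$0.000$&8&$-7.028$&15&$-13.076$&22&$-10.431$\\
2&$-0.497$&9&$-8.200$&16&$-13.351$&23&$-9.072$\\
3&$-1.295$&10&$-9.305$&17&$-13.429$&24&$-7.437$\\
4&$-2.290$&11&$-10.321$&18&$-13.298$&25&$-5.515$\\
5&$-3.409$&12&$-11.224$&19&$-12.944$&26&$-3.298$\\
6&$-4.599$&13&$-11.997$&20&$-12.356$&33&$21.189$\\
7&$-5.818$&14&$-12.619$&21&$-11.522$&34&$26.058$
\end{tabular}
\medskip
\caption{Values of $\log_{10}S_j$, rounded to three decimals.}\label{tab:S}
\end{table}

\begin{lemma}\label{l:bm}
For all $m\ge1$ we have $b_m\le(m/28)^{m^2/2}$.
\end{lemma}

\begin{proof}
We prove this with $\kappa=2\pi e^{3/2}>28$ in place of $28$. It holds for $m=1$. Stirling's formula gives
\[
\frac{b_{m+1}}{b_m}=\frac{m!}{(2\pi)^{m+1}}\le\Bigl(\frac m{2\pi}\Bigr)^{m+1/2}e^{-m+1/(12m)}.
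\]
On the other hand, $\log(1+1/m)\ge2/(2m+1)$ gives
\[
\frac{((m+1)/\kappa)^{(m+1)^2/2}}{(m/\kappa)^{m^2/2}}
=\Bigl(\frac m\kappa\Bigr)^{m+1/2}\Bigl(1+\frac1m\Bigr)^{(m+1)^2/2}
\ge\Bigl(\frac m{2\pi}\Bigr)^{m+1/2}e^{-m+1/(8m+4)}.
\]
Since $8m+4\le12m$, the claim follows by induction.
\end{proof}

\begin{lemma}\label{l:z}
For even $r\ge34$ put $z_r=(r/28)^{r^2/8}/S_r$. Then
\[
z_{r+2}/z_r\le\sqrt{r/16}\,(18.3/r)^{r/2}<10^{-4},\qquad z_r\le1.4\cdot10^{-14}\cdot100^{34-r}.
\]
\end{lemma}

\begin{proof}
The duplication formula and Stirling's formula give
\[
S_{r+2}/S_r=2\,r!/(2\pi)^{r+1}\ge(r/17.1)^r .
\]
The numerator of $z_r$ grows by the factor
\[
\Bigl(\frac{r+2}{28}\Bigr)^{(r+1)/2}\Bigl(1+\frac2r\Bigr)^{r^2/8}
\le\Bigl(\frac{\sqrt e\,(r+2)}{28}\Bigr)^{(r+1)/2}\le\Bigl(\frac r{16}\Bigr)^{(r+1)/2}.
\]
This proves the bound on $z_{r+2}/z_r$. That bound decreases with $r$, and is less than $10^{-4}$ at $r=34$. Finally, $z_{34}<1.4\cdot10^{-14}$ by Table \ref{tab:S}.
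\end{proof}

\section{The mass of the pieces}\label{s:pieces}

To apply Lemma \ref{l:glue} we need a lower bound for $M$, and upper bounds for the masses of the lattices allowed by \eqref{e:elem}.

\begin{lemma}\label{l:M}
For $n\ge5$ we have $M\ge2^{\eps(2-n)-1}S_n$.
\end{lemma}

\begin{proof}
By (M1), $2m_\ell\ge1$ for odd $\ell$. In the odd case, two zero constituents are adjacent to $f_1$ at the prime $2$, so $2m_2\ge\frac14$. In the even case $\tau_2=2^{-n}$, so $2m_2\ge2^{-n}$.
\end{proof}

\begin{lemma}\label{l:two}
Let $a\ge7$. Consider the lattices $A$ of rank $a$ with $D(A)\cong(\bZ/2)^k$. If $\eps=1$ we require $A$ to be even, and if $\eps=0$ we allow both parities. The mass of those for which $D(A)$ is not alternating, respectively alternating, is at most
\[
10.24\,\theta\,S_a\,2^{k(a-k)/2-\eps(a-k)},
\]
where $\theta=\frac34$, respectively $\theta=2^{-k}$.
\end{lemma}

\begin{proof}
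Write $A\otimes\bZ_2=f_1\oplus2f_2$, with ranks $a-k$ and $k$. The lattice $A$ is even exactly when $f_1$ has type $\tII$, and $D(A)$ is alternating exactly when $f_2$ has type $\tII$.

For each pair of types there are at most two genera. Indeed, the determinant fixes $A\otimes\bZ_\ell$ for odd $\ell$. The lattice $A\otimes\bZ_2$ is determined by the signs of $f_1$ and $f_2$ and the sum of their oddities. The determinant fixes the product of the signs, and the oddity formula fixes the sum of the oddities once the signs are chosen \cite[Chapter 15, \S7]{SPLAG}.

Let $\phi$ be the product of $\tau_2$ and the factors of the zero constituents $f_{1/2}$ and $f_4$. By (M2), its values are
\[
\begin{array}{c|cccc}
\text{types of }(f_1,f_2)&(\tI,\tI)&(\tII,\tI)&(\tI,\tII)&(\tII,\tII)\\\hline
\phi&2^{-1}&2^{-(a-k)-1}&2^{-k-1}&2^{-a}
\end{array}
\]
By (M1) and (M3), each pair of types contributes mass at most
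\[
2\cdot2S_a\cdot1.28\cdot2\phi\,2^{k(a-k)/2}=10.24\,\phi\,S_a\,2^{k(a-k)/2}.
\]
The constituent $f_1$ can have type $\tI$ only if $\eps=0$ and $a>k$. Hence, for a fixed type of $f_2$, the possible values of $\phi$ sum to at most $\theta\,2^{-\eps(a-k)}$.
\end{proof}

\begin{lemma}\label{l:F}
Let $p$ be an odd prime. The lattices $F$ of rank $f$ with $D(F)\cong(\bZ/p)^k$, odd if $\eps=0$ and even if $\eps=1$, have mass at most
\[
6.2\sqrt p\;2^{\eps(2-f)}S_f\,p^{k(f-k)/2}.
\]
\end{lemma}

\begin{proof}
Let $f\ge3$. There are at most two possibilities for $F\otimes\bZ_p$, and by the oddity formula each determines the genus. By (M1) and (M2) we have $2m_p\le2p^{k(f-k)/2}$ and $2m_2\le2^{\eps(2-f)-1}$. Together with (M3), this gives the bound even without the factor $\sqrt p$.

For $f\le2$ there is at most one class, unless $f=2$ and $k=1$. In that case we count the reduced Gram matrices $\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$ of determinant $p$. They satisfy $0\le2y\le x\le\sqrt{4p/3}$, so there are at most $4p/3$ of them. Since $S_0=S_1=1$ and $S_2=1/\pi$, the bound holds in all these cases.
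\end{proof}

\begin{lemma}\label{l:K}
Let $p=2d+1$ be an odd prime, $m\ge1$ and $r=(p-1)m$. Consider the pairs $(K,g)$ such that $K$ has rank $r$ and determinant $p^k$, the isometry $g$ has order $p$ and no nonzero fixed vector, and $(1-g)K^*\subset K$. Then $K$ is even, $k\le m$ and $k\equiv m\pmod 2$. Moreover,
\[
\sum_{(K,g)}\frac1{|\OO(K,g)|}\le\frac{5.2}{\sqrt p}\;3^d\Bigl(\frac r{28}\Bigr)^{rm/4}p^{k(m-k+1)/2}.
\]
\end{lemma}

\begin{proof}
Let $\zeta_p$ act as $g$, and put $h(x,y)=\sum_{i=0}^{p-1}(x,g^iy)\zeta_p^i$. This is a totally positive definite Hermitian form of rank $m$ over $E=\bQ(\zeta_p)$, and
\[
p\,(x,y)=\mathrm{Tr}_{E/\bQ}\,h(x,y).
\]
As $h(x,x)$ is an integer of $E_0$, the lattice $K$ is even. The different of $E$ is $(\varpi^{p-2})$, so $K^*=\varpi K^\#$. Thus $J=K^*$ satisfies $K=\varpi J^\#\subset J\subset J^\#$. It determines $(K,g)$, and its unitary group is $\OO(K,g)$. We may therefore apply Theorem \ref{t:herm}(a), which also gives the conditions on $k$.

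We estimate the factors in \eqref{e:FE}. Each $L(j,\chi^j)$ is a product of $d$ Dirichlet $L$-values, so it is at most $\zeta(j)^d$ for $j\ge2$. For $j=1$ the characters involved are the odd characters $\psi$ modulo $p$. Walum's identity \cite{Wal} states that
\[
\sum_{\psi\text{ odd}}|L(1,\psi)|^2=\frac{\pi^2(p-1)^2(p-2)}{12p^2},
\]
and the right side is less than $d\pi^2/6$. Hence $L(1,\chi)\le(\pi/\sqrt6)^d$ by the inequality of arithmetic and geometric means. Since $\prod_{j\ge2}\zeta(j)<2.3$, the product of all the $L$-values is at most $3^d$.

Next, $B\le p^{2st}\prod_{i\ge1}(1-p^{-2i})^{-1}\le1.15\,p^{2st}$. So $\lambda\le p^{2st+s}$ for even $m$, and $\lambda\le p^{2st}$ for odd $m$. The sum of $j-\frac12$ over the even $j\le m$ is $m(m+1)/4$ in the first case and $m(m-1)/4$ in the second. In both cases we obtain
\[
\lambda\prod_{j=1}^m\Delta_j^{j-1/2}\le p^{dm^2/2-m(m+1)/4+k(m-k+1)/2}.
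\]
Finally, $dm^2/2=rm/4$ and $(p/(p-1))^{p-1}<e<p$. Lemma \ref{l:bm} therefore gives
\[
b_m^d\,p^{dm^2/2-m(m+1)/4}\le\Bigl(\frac r{28}\Bigr)^{rm/4}\Bigl(\frac ep\Bigr)^{m^2/4}p^{-m/4}
\le\Bigl(\frac r{28}\Bigr)^{rm/4}\frac{e^{1/4}}{\sqrt p}.
\]
There are at most two genera, and $2\cdot2e^{1/4}<5.2$.
\end{proof}

\section{From rootless to asymmetric lattices}\label{s:reduction}

We first check that a definite proportion of the mass is rootless. This is where the bound $n\ge n_0$ comes from.

\begin{proposition}\label{p:roots}
Let $n\ge n_0$. The probability that $L$ has a root is less than $0.714$ in the odd case, and less than $0.038$ in the even case.
\end{proposition}

\begin{proof}
Let $R_t$ be the number of vectors of norm $t$ in $L$. Roots come in pairs, so the probability is at most $\frac12\EE(R_1+R_2)$.

In the odd case, Siegel's mean value theorem \cite{Sie} gives $\EE R_t=t^{n/2-1}\mathfrak S_n(t)/c_n$, where $\mathfrak S_n(t)$ is the singular series for sums of $n$ squares. A primitive quadratic Gauss sum modulo $q$ has absolute value $\sqrt q$, $0$ or $\sqrt{2q}$, according as $q$ is odd, $q\equiv2\pmod4$ or $4\mid q$. Hence
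\begin{equation}\label{e:sing}
|\mathfrak S_n(t)-1|\le\sum_{q\ge3\text{ odd}}q^{1-n/2}+\sum_{j\ge1}4j\,(2j)^{-n/2}<10^{-3}.
\end{equation}
So the probability is at most $1.001\,(1+2^{n/2-1})/(2c_n)$. This decreases with $n$ by \eqref{e:cj}, and is less than $0.714$ for $n=33$.

In the even case $R_1=0$, and the average theta series is the Eisenstein series of weight $n/2$. Thus
\begin{equation}\label{e:eis}
\EE R_2=\frac{2^{n/2}}{c_n\,\zeta(n/2)}.
\end{equation}
The quantity $2^{n/2-1}/c_n$ decreases with $n$, and for $n=40$ it equals $(2\pi)^{20}/(2\cdot19!)<0.038$.
\end{proof}

It remains to show that few rootless lattices have symmetries. Let $P_2$, $P_{\mathrm{odd}}$ and $P_4$ be the probabilities that $L$ is rootless and admits, respectively,
\begin{enumerate}
\item an involution different from $-1$;
\item an isometry of odd prime order;
\item an isometry $g$ with $g^2=-1$.
\end{enumerate}
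If $\OO(L)\ne\{\pm1\}$, then one of these three kinds of isometry exists. Indeed, if there is none of odd prime order, then $\OO(L)/\{\pm1\}$ contains an involution, and any lift $g$ of it satisfies $g^2=\pm1$. In the next two sections we prove:

\begin{theorem}\label{t:rootless}
For $n\ge n_0$, each of $P_2$, $P_{\mathrm{odd}}$ and $P_4$ is at most $5^{n_0-n}$ times the corresponding entry of the following table.
\[
\begin{array}{c|ccc}
&P_2&P_{\mathrm{odd}}&P_4\\\hline
\text{odd lattices}&0.0723&0.0002&10^{-9}\\
\text{even lattices}&0.0134&0.0092&10^{-9}
\end{array}
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:roots} and Theorem \ref{t:rootless}, the probability that $L$ is asymmetric exceeds $1-0.714-0.073>1/5$ in the odd case, and $1-0.038-0.023>0.93$ in the even case.
\end{proof}

\section{Case 1: lattices with an involution}\label{s:inv}

In this section we prove the first column of Theorem \ref{t:rootless}. We bound $P_2$ by an explicit sum, and then show that this sum decreases with $n$.

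\subsection{Counting gluings}

\begin{lemma}\label{l:seven}
A nonzero rootless lattice $A$ with $2A^*\subset A$ has rank at least $7$.
\end{lemma}

\begin{proof}
Let $a$ be the rank. If $\det A=2^a$, then $A^*=\frac12A$. So $A$ is even, its minimum is at least $4$, and $2^a\le\gamma_a^a$. Otherwise $\det A\le2^{a-1}$, and $3^a\le2^{a-1}\gamma_a^a$. By \eqref{e:hermite}, both inequalities fail for $a\le6$.
\end{proof}

Put
\[
u(n,a)=\frac{S_aS_{n-a}}{S_n}\,2^{a(n-a-1)/2},\qquad
U_\eps(n)=\sum_{7\le a\le n/2}4^{\eps a}u(n,a).
\]

\begin{proposition}\label{p:inv}
We have $P_2\le556\cdot4^{-\eps}\,U_\eps(n)$.
\end{proposition}

\begin{proof}
Let $g\ne-1$ be an involution of a rootless lattice $L$. Replacing $g$ by $-g$ if necessary, we may assume that $F$ has rank $a\le n/2$. Then $a\ge7$ by Lemma \ref{l:seven}. We have $D(F)\cong D(K)\cong(\bZ/2)^k$ with $k\le a$, and either both forms are alternating or neither is.

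Fix $a$ and $k$. We apply Lemma \ref{l:two} to $F$ and $K$, and Lemma \ref{l:fin} to $D(F)$. The quantity $\theta^2|\OO(D(F))|$ is at most $\frac9{16}2^{k(k-1)/2}$ in the non-alternating case, and at most $2^{-k}2^{k(k-1)/2}$ in the alternating case. Both cases can occur only if $k\ge2$, so together they give at most $2^{k(k-1)/2}$. By Lemmas \ref{l:glue} and \ref{l:M}, the expected number of involutions with invariants $(a,k)$ is therefore at most
\[
\frac{10.24^2\,S_aS_{n-a}\,2^{k(n-2k)/2-\eps(n-2k)}\,2^{k(k-1)/2}}{2^{\eps(2-n)-1}S_n}
=2\cdot10.24^2\cdot4^{\eps(k-1)}\,\frac{S_aS_{n-a}}{S_n}\,2^{k(n-k-1)/2}.
\]
Passing from $k$ to $k-1$ lowers the last exponent by $(n-2k)/2\ge a-k$. Hence the sum over $k\le a$ is at most $1+1+2^{-1}+2^{-3}+2^{-6}+\dots<2.65$ times the term with $k=a$. We conclude since $2\cdot10.24^2\cdot2.65<556$.
\end{proof}

\subsection{Reduction to dimension $33$}

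\begin{lemma}\label{l:U}
For $n\ge33$ we have
\[
\frac{U_\eps(n+1)}{U_\eps(n)}\le3.51\prod_{i=n-7}^{n-1}\sqrt{\frac{4\pi}i}<\frac15 .
\]
\end{lemma}

\begin{proof}
Let $7\le a\le n/2$. By \eqref{e:cj},
\[
\frac{u(n+1,a)}{u(n,a)}=\prod_{j=n+1-a}^{n}\frac{\sqrt2\,c_j}{c_{j+1}}\le\prod_{i=n-a}^{n-1}\sqrt{\frac{4\pi}i}.
\]
Every factor on the right is less than $1$, so we may keep only the last seven. Their product is at most $\bigl((4\pi)^7/(26\cdot27\cdots32)\bigr)^{1/2}<1/18$.

If $n+1=2a$ is even, then $U_\eps(n+1)$ has one additional term. Since $a\ge17$, we have
\[
u(2a,a)/u(2a,a-1)=c_a/c_{a+1}\le\sqrt{\pi/8}.
\]
So the additional term is at most $4\sqrt{\pi/8}<2.51$ times the preceding one.
\end{proof}

Table \ref{tab:S} gives the following upper bounds for $\log_{10}u(33,a)$.
\begin{center}\small
\begin{tabular}{c|cccccccccc}
$a$&7&8&9&10&11&12&13&14&15&16\\\hline
&$-3.96$&$-4.83$&$-5.66$&$-6.45$&$-7.17$&$-7.81$&$-8.36$&$-8.82$&$-9.18$&$-9.43$
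\end{tabular}
\end{center}
Summing, we find $U_0(33)<1.3\cdot10^{-4}$ and $U_1(33)<7.5$. By Proposition \ref{p:inv} and Lemma \ref{l:U},
\[
P_2\le556\cdot1.3\cdot10^{-4}\cdot5^{33-n}<0.0723\cdot5^{33-n}
\]
in the odd case, and
\[
P_2\le139\cdot7.5\cdot5^{33-n}<0.0134\cdot5^{40-n}
\]
in the even case. This is the first column of Theorem \ref{t:rootless}.

\section{Case 2: lattices with an isometry of odd order or of order $4$}\label{s:odd}

We now treat the isometries whose coinvariant lattice is Hermitian. For odd order we follow the same two steps as in Section \ref{s:inv}. The case $g^2=-1$ involves no gluing.

\subsection{Counting gluings}

Let $p=2d+1$ be an odd prime and let $m\ge1$. We write $r=(p-1)m$ and $f=n-r$, and we put
\[
v(n;p,m)=\frac{S_f}{S_n}\,3^d\,p^{fm/2}\Bigl(\frac r{28}\Bigr)^{rm/4},\qquad
V_\eps(n)=\sum_{\substack{(p,m)\\10\le r\le n}}2^{\eps r}v(n;p,m).
\]

\begin{proposition}\label{p:odd}
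We have $P_{\mathrm{odd}}\le100\,V_\eps(n)$.
\end{proposition}

\begin{proof}
Let $g$ be an isometry of order $p$ of a rootless lattice $L$, and let $K$ have rank $r=(p-1)m$. By Lemma \ref{l:K}, the lattice $K$ is even, so its minimum is at least $4$. Its determinant is $p^k\le p^m\le3^{r/2}$. Thus $\gamma_r\ge4/\sqrt3>2$, and $r\ge10$ by \eqref{e:hermite}. Since $K$ is even and $F\oplus K$ has odd index in $L$, the lattice $F$ has the same parity as $L$.

Combine Lemmas \ref{l:glue}, \ref{l:fin}, \ref{l:M}, \ref{l:F} and \ref{l:K}. The expected number of isometries with invariants $(p,m,k)$ is at most
\[
12.4\cdot5.2\cdot\frac83\cdot2^{\eps r}\,\frac{S_f}{S_n}\,3^d\Bigl(\frac r{28}\Bigr)^{rm/4}p^{k(f+m-k)/2}.
\]
Here $k\le\min(f,m)$ and $k\equiv m\pmod2$. The last exponent is at most $fm/2$, and it drops by $f+m-2k+2\ge2$ when $k$ is replaced by $k-2$. So the sum over $k$ of the last factor is at most $\frac98p^{fm/2}$.

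A lattice with one such isometry $g$ also has $g^{-1}$. We may therefore divide the expectation by $2$, and $\frac12\cdot12.4\cdot5.2\cdot\frac83\cdot\frac98<100$.
\end{proof}

\subsection{Reduction to the smallest dimension}

\begin{lemma}\label{l:v}
If $n\ge33$ and $10\le r\le n$, then
\[
\frac{v(n+1;p,m)}{v(n;p,m)}\le\max\left(\prod_{i=0}^4\frac{10.9}{n-1-2i},\ \frac{10.9^{\lfloor n/2\rfloor}}{(n-1)!!}\right)<\frac1{10}.
\]
\end{lemma}

\begin{proof}
The ratio equals $p^{m/2}c_{f+1}/c_{n+1}$. Since $p^{m/2}\le3^{r/4}$ and $2\pi\sqrt3<10.9$, it is at most
\[
\prod_{i=0}^{r/2-1}\frac{10.9}{n-1-2i}.
\]
The factors increase with $i$, so the logarithm of this product is a convex function of $r$. Its maximum is attained at $r=10$ or at $r=2\lfloor n/2\rfloor$, which gives the first inequality.

The first entry of the maximum is less than $0.01$. The second is less than $0.03$ for $n=33$ and less than $0.07$ for $n=34$, and it decreases when $n$ is replaced by $n+2$.
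\end{proof}

\begin{lemma}\label{l:V}
For $n\ge33$ we have $V_0(n)\le2\cdot10^{-6}\cdot10^{33-n}$ and $V_1(n)\le920\cdot10^{33-n}$.
\end{lemma}

\begin{proof}
First let $r\le32$. Table \ref{tab:S} gives the following upper bounds for $\log_{10}v(33;p,m)$. In the columns for $p\ge7$ we have used
\[
3^d\le3^{r/2},\qquad p^{fm/2}\le7^{fr/12},\qquad (r/28)^{rm/4}\le\max\bigl(1,(r/28)^{r^2/24}\bigr).
\]
\begin{center}\small
\begin{tabular}{c|ccc||c|ccc}
$r$&$p=3$&$p=5$&$p\ge7$&$r$&$p=3$&$p=5$&$p\ge7$\\\hline
10&$-7.9$&&$-11.6$&22&$-8.4$&&$-9.2$\\
12&$-8.7$&$-13.0$&$-12.0$&24&$-7.9$&$-11.9$&$-8.4$\\
14&$-9.2$&&$-12.0$&26&$-7.5$&&$-7.9$\\
16&$-9.4$&$-13.7$&$-11.6$&28&$-7.4$&$-11.4$&$-8.0$\\
18&$-9.3$&&$-10.9$&30&$-7.8$&&$-7.8$\\
20&$-8.9$&$-13.1$&$-10.0$&32&$-9.4$&$-13.7$&$-8.8$
\end{tabular}
\end{center}
Thus $v(33;p,m)\le4\cdot10^{-8}$. For each of these twelve values of $r$, there are at most four odd primes with $p-1\mid r$. Hence
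\[
V_0(33)\le1.92\cdot10^{-6},\qquad V_1(33)\le1.6\cdot10^{-7}\cdot\tfrac43\cdot2^{32}<917 .
\]
By Lemma \ref{l:v}, the terms with $r\le32$ contribute at most $10^{33-n}V_\eps(33)$ to $V_\eps(n)$.

Now let $r\ge34$. Then $3\le(r/28)^{r/4}$, so $3^d\le(r/28)^{r^2/8}$. Raising this to the power $1-1/d$ and using $rm/4=r^2/(8d)$, we obtain
\begin{equation}\label{e:vr}
v(r;p,m)\le3z_r .
\end{equation}
There are at most $r/2$ pairs $(p,m)$ with given $r$. By Lemmas \ref{l:v} and \ref{l:z}, these terms contribute at most
\[
\sum_{r\ge34\text{ even}}\frac r2\cdot2^{\eps r}\cdot3z_r\cdot10^{r-n}\le10^{-12}\cdot2^{34\eps}\cdot10^{34-n}.
\]
Adding the two contributions proves the lemma.
\end{proof}

By Proposition \ref{p:odd}, we get $P_{\mathrm{odd}}\le0.0002\cdot10^{33-n}$ in the odd case and $P_{\mathrm{odd}}\le0.0092\cdot10^{40-n}$ in the even case. This gives the second column of Theorem \ref{t:rootless}.

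\subsection{Square roots of $-1$}

\begin{proposition}\label{p:four}
If $n$ is odd then $P_4=0$. If $n\ge34$ is even, then $P_4\le9.2\cdot2^{\eps n+n/4}z_n$.
\end{proposition}

\begin{proof}
If $g^2=-1$, then $n=2m$, and $h(x,y)=(x,y)+i\,(x,gy)$ makes $L$ a unimodular Hermitian $\bZ[i]$-lattice of rank $m$. Its unitary group is a subgroup of $\OO(L)$, and it has the same parity as $L$. So $MP_4$ is at most the mass of one of the genera in Theorem \ref{t:herm}(b).

For either parity of $m$ we have $\lambda\prod_j\Delta_j^{j-1/2}\le2^{m(m+1)/2}$. Moreover $\prod_jL(j,\chi^j)<2.3$, since $L(1,\chi)=\pi/4$. By \eqref{e:FE} and Lemma \ref{l:bm},
\[
MP_4\le4.6\,b_m\,2^{m(m+1)/2}\le4.6\cdot2^{n/4}(n/28)^{n^2/8}.
\]
The claim now follows from Lemma \ref{l:M}.
\end{proof}

By Lemma \ref{l:z}, this bound is at most $1.3\cdot10^{-13}\cdot2^{\eps n+n/4}\cdot100^{34-n}$. This is less than $10^{-9}\cdot5^{n_0-n}$ for all even $n\ge n_0$, which completes the proof of Theorem \ref{t:rootless}.

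\section{The asymptotic count}\label{s:asym}

Finally, we show that in large dimension almost all of the mass with extra symmetries is accounted for by reflections.

\begin{proof}[Proof of Theorem \ref{t:asym}]
Put $\rho_n=2^{n/2}/c_n=(2\pi)^{n/2}/\Gamma(n/2)$. By \eqref{e:cj} we have $\rho_{n+1}/\rho_n\ge\sqrt{4\pi/n}$.

We first check that the rootless lattices are negligible. Lemma \ref{l:U} gives $U_\eps(n+1)/U_\eps(n)=O(n^{-7/2})$, so $P_2=o(\rho_n)$. Lemma \ref{l:z} gives $C^nz_n=o(\rho_n)$ for every constant $C$, so $P_4=o(\rho_n)$. Together with Lemma \ref{l:v} and \eqref{e:vr}, it also gives
\[
V_\eps(n+1)\le O(n^{-5})\,V_\eps(n)+o(\rho_{n+1}),
\]
and hence $P_{\mathrm{odd}}=o(\rho_n)$. Furthermore $\EE R_1=o(\rho_n)$.

It remains to estimate $\PP(N\ge1)$, where $N=R_2/2$. By \eqref{e:sing} and \eqref{e:eis} we have $\EE N\sim2^{\eps-2}\rho_n$, and
\[
\EE N-\EE\binom N2\le\PP(N\ge1)\le\EE N .
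\]
Two distinct pairs $\pm\alpha$, $\pm\beta$ of vectors of norm $2$ generate a root system $A_1^2$ or $A_2$. The product of the two reflections has order $2$ or $3$, and its coinvariant lattice has rank $2$. Each isometry arises in this way at most three times, and there are only finitely many possibilities for $(K,g)$. By Lemmas \ref{l:two} and \ref{l:F}, the possible invariant lattices have mass $O(2^{n-\eps n}S_{n-2})$. Lemmas \ref{l:glue} and \ref{l:M} now give
\[
\EE\binom N2=O\bigl(2^nS_{n-2}/S_n\bigr)=O(\rho_n\rho_{n-1})=o(\rho_n).
\]
Therefore $\PP\bigl(\OO(L)\ne\{\pm1\}\bigr)\sim2^{\eps-2}\rho_n$.
\end{proof}

\end{document}
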